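\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{Nearly maximal arcs do not exist in $\PG(2,p)$,\\ and polarity graphs over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points of $\PG(2,q)$ with at most $r$ points on every line has size at most $(r-1)(q+1)+1$ (Barlotti, 1956). The sets attaining this bound are the maximal arcs, which also make the eigenvalue bound for polarity graphs tight. We improve the leading term of Barlotti's bound over prime fields: for $p$ prime and $5\le r\le 2p/3$, the size is less than $(r-1-\frac29+\frac1r)(p+1)+1$. The main step shows that every word of weight at most $\frac29(p+2)^2$ in the code of $\PG(2,p)$ is supported on few lines. This range has the best possible order. We deduce an upper bound on the independence number of the Erd\H os--R\'enyi graph $ER_p$ below the eigenvalue bound. We also construct $\Omega(p^{3/2})$ mutually non-conjugate points for the symplectic polarity of $\PG(3,p)$.
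\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $p$ is an odd prime.

Mattheus, Pavese and Storme \cite{MPS}, following Mubayi and Williford \cite{MW}, ask for the largest number of mutually non-conjugate points with respect to a polarity of a finite projective space. For the Erd\H os--R\'enyi polarity graph of $\PG(2,q)$, the eigenvalue method gives
\begin{equation}\label{eig}
\alpha(ER_q)\le q^{3/2}-q+O(\sqrt q)
\end{equation}
\cite{GN}. This is a variance estimate. It is tight when the lines that meet the set all meet it in the same number of points, that is, for a maximal arc. Denniston's maximal arcs \cite{Den} attain \eqref{eig} when $q$ is a power of $4$ \cite{MW}, and they give the bound of \cite{MPS} for the other even $q$. The underlying question is whether anything close to a maximal arc exists in odd characteristic. This is a classical problem in its own right.

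\subsection*{Arcs}

Let $m_r(2,q)$ be the largest size of a point set in $\PG(2,q)$ with at most $r$ points on every line. Counting along the lines through a point of the set gives Barlotti's bound \cite{Bar}
\[
m_r(2,q)\le (r-1)(q+1)+1 .
\]
A set attaining it is a \emph{maximal arc}. For $1<r<q$, maximal arcs exist if $q$ is even and $r\mid q$ \cite{Den}. Ball, Blokhuis and Mazzocca \cite{BBM} proved that none exist if $q$ is odd. For primes, Ball \cite{Ball} proved that $m_r(2,p)\le (r-1)p+1$ when $r\le (p+3)/2$. See \cite{BH} for a survey.

For fixed $r$ these results improve Barlotti's bound only by an additive constant. To my knowledge, there was no $r\ge3$ for which $m_r(2,p)\sim(r-1)p$ had been ruled out. Our main theorem rules it out for every $r\geq5$.

\begin{theorem}\label{arcs}
If $p$ is prime and $5\le r\le 2p/3$, then
\[
m_r(2,p)<\Big(r-1-\frac29+\frac1r\Big)(p+1)+1 .
\]
In particular $m_r(2,p)<(r-1-\frac1{45})(p+1)+1$.
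\end{theorem}

No such improvement holds for $r=2$, because of conics. None holds uniformly over all prime powers, because of Denniston's arcs.

\subsection*{The code of the plane}

Let $\cC_p$ be the $\F_p$-span of the characteristic functions of the lines of $\PG(2,p)$. The \emph{weight} of a word is the size of its support. Sz\H onyi and Weiner \cite{SW} proved, for all $q>17$, that a word of weight $w<\sqrt{q/2}\,(q+1)$ in the code of $\PG(2,q)$ is supported on $\lceil w/(q+1)\rceil$ lines. See \cite{ASW} for more recent work. For square $q$ the order $q^{3/2}$ cannot be improved, because the Hermitian curve is a codeword. For primes we reach order $p^2$.

\begin{theorem}\label{code}
Let $c\in\cC_p$ have weight $w\le\frac29(p+2)^2$. Then the support of $c$ is covered by $b$ lines of $\PG(2,p)$, for some $b$ with
\[
b\le\frac{p+2}3\qquad\text{and}\qquad b(p+2-b)\le w .
\]
\end{theorem}

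The second inequality is attained for every $b$ in this range. The theorem fails for a word of weight $(\frac12+o(1))p^2$. Both examples are given in Section \ref{s:code}.

\subsection*{Polarities}

Theorem \ref{code} also improves \eqref{eig}. Let $\bar\alpha_q$ be the largest $n$ for which $\PG(2,q)$ has $n$ points and $n$ lines with no incidence between them. Haemers' eigenvalue bound is $\bar\alpha_q\le q^{3/2}-q+\sqrt q$; see \cite{HMTW}.

\begin{theorem}\label{er}
For primes $p$, both $\alpha(ER_p)$ and $\bar\alpha_p$ are at most $p^{3/2}-\frac{88}{81}\,p+O(\sqrt p)$.
\end{theorem}

For the symplectic polarity of $\PG(3,q)$, $q$ odd, even the order of magnitude in the question of \cite{MPS,MW} is unknown. The sets in question are the \emph{partial ovoids} of $W(3,q)$. Tallini's upper bound is $q^2-q+1$; see \cite{CDPS}. Ceria, De Beule, Pavese and Smaldore \cite{CDPS} construct about $q^{3/2}/3$ points when $q$ is an odd square prime to $3$. For primes their table lists $2p+1$, and the results of Schillewaert and Verstra\"ete \cite{ScV} give order $p\log p$. By a separate argument we obtain a polynomial improvement.

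\begin{theorem}\label{ovoid}
For every odd prime $p$, the space $W(3,p)$ has a partial ovoid with more than $p^{3/2}/64$ points.
\end{theorem}

\subsection*{Method and limits}

If a set is nearly a maximal arc, then only about a fraction $1/r$ of the lines fail to meet it in exactly $r$ points. These lines are the support of a codeword in the dual plane. A Cayley--Bacharach argument puts the support of any small codeword on a curve with at least about $2p/3$ rational points per unit of degree. The St\"ohr--Voloch bound shows that, over a prime field, such a curve is a union of lines. A count then gives a contradiction.

The method needs $1/r<2/9$, so the cases $r=3,4$ remain open, as do odd non-prime orders. Theorem \ref{er} improves only the second term of \eqref{eig}; we do not determine the leading constant of $\alpha(ER_p)$.

\section{Two lemmas on plane curves}

A \emph{form} is a homogeneous polynomial in $\F_p[X,Y,Z]$. Fix a coordinate vector for each point of $\PG(2,p)$, so that forms can be evaluated at points.

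Let $d\ge0$. Call a nonempty set $U\subseteq\PG(2,p)$ \emph{$d$-dependent} if there are coefficients $c_x\in\F_p$, \emph{all nonzero}, such that
\[
\sum_{x\in U}c_xF(x)=0\qquad\text{for every form $F$ of degree $d$.}
\]
Let $\beta(U)\geq1$ be the least degree of a nonzero form vanishing on $U$. We use two facts about a $d$-dependent set $U$.

\begin{itemize}
\item[(A)] Let $G$ be a form of degree $g\le d$. If $U'=\{x\in U:G(x)\neq0\}$ is nonempty, then it is $(d-g)$-dependent.
\item[(B)] If two coprime forms of degrees $a_1,a_2\ge1$ vanish on $U$, then $d\le a_1+a_2-3$.
\end{itemize}

For (A), use the coefficients $c_xG(x)$. Fact (B) is the standard statement that a complete intersection $\Gamma$ of type $(a_1,a_2)$ imposes independent conditions in every degree $d\ge a_1+a_2-2$; see \cite{EGH}. It holds over any field. Indeed, the Koszul resolution embeds $H^1(\mathcal I_\Gamma(d))$ in $H^2(\cO_{\mathbb P^2}(d-a_1-a_2))$, which is zero for such $d$. Forms of degree $d$ then take arbitrary values on $U\subseteq\Gamma$, so $U$ is not $d$-dependent.

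The first lemma is a bound of Cayley--Bacharach type. Bounds of this kind are familiar in algebraic geometry (compare \cite{EP,EGH}). We give a proof that does not depend on the characteristic.

\begin{lemma}\label{cb}
Let $U$ be $d$-dependent and put $s=\min\{\beta(U),\lfloor (d+3)/2\rfloor\}$. Then $|U|\ge s(d+3-s)$.
\end{lemma}

\begin{proof}
Let $E_t\subseteq\F_p^U$ be the space of evaluations of forms of degree $t$. Put $m=d+1-s$. Then $m\geq0$ and $m-s+2\ge0$. The spaces $E_{s-1}$ and $E_m$ are orthogonal for the nondegenerate bilinear form $\sum_x c_xu_xv_x$. Hence
\begin{equation}\label{orth}
|U|\ge\dim E_{s-1}+\dim E_m .
\end{equation}
Since $s-1<\beta(U)$, we have $\dim E_{s-1}=\binom{s+1}2$. We claim that
\begin{equation}\label{dim}
\dim E_m=\binom{m+2}2-\binom{m-s+2}2 .
\end{equation}

First suppose that $s<\beta(U)$. Then $s=\lfloor(d+3)/2\rfloor$, so $m-s+2\in\{0,1\}$. In particular $m<\beta(U)$, and \eqref{dim} follows.

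Now suppose that $s=\beta(U)$, and let $B\ne0$ be a form of degree $s$ vanishing on $U$. It suffices to show that every form $A$ of degree $m$ vanishing on $U$ is a multiple of $B$. Suppose that $A$ is not. Then $A\neq0$, so $m\ge s$, and $G=\gcd(A,B)$ has degree $g\le s-1\le d$. By minimality of $s$, the set $U'=\{x\in U:G(x)\ne0\}$ is nonempty. By (A) it is $(d-g)$-dependent. The coprime forms $A/G$ and $B/G$ vanish on $U'$, so (B) gives
\[
d-g\le(m-g)+(s-g)-3=d-2g-2,
\]
which is absurd. This proves \eqref{dim}.

The right side of \eqref{orth} therefore equals $s(m+2)=s(d+3-s)$.
\end{proof}

The second lemma is the plane case of the St\"ohr--Voloch bound \cite{SV}. Voloch \cite{Vol} applied that bound to arcs with $r=2$, through Segre's envelope. This lemma is where primality is essential, so we include the proof.

\begin{lemma}[St\"ohr--Voloch]\label{sv}
Let $B$ be a nonzero form of degree $b<p$ with no linear factor over $\F_p$. Then $B$ has at most $b(p+b-1)/2$ zeros in $\PG(2,p)$.
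\end{lemma}

\begin{proof}
The bound is superadditive in $b$, so we may assume that $B$ is irreducible over $\F_p$ and $b\ge2$. Let
\[
B^*=X^pB_X+Y^pB_Y+Z^pB_Z ,
\]
a form of degree $p+b-1$. In the chart $Z=1$, Euler's identity gives
\begin{equation}\label{star}
B^*=(x^p-x)B_x+(y^p-y)B_y+bB .
\end{equation}

Let $P$ be a zero of $B$ in $\PG(2,p)$. After permuting coordinates, $P$ lies in this chart. Let $L$ be the linear part of $B$ at $P$, possibly zero. The linear part of $(x^p-x)B_x+(y^p-y)B_y$ at $P$ is $-L$. So $B^*-(b-1)B$ vanishes to order at least $2$ at $P$, and $B$ and $B^*$ have intersection multiplicity at least $2$ there. If $B\nmid B^*$, B\'ezout's theorem proves the lemma.

Suppose that $B\mid B^*$. Let $\Gamma$ be an irreducible component of the curve $B=0$ over $\overline{\F}_p$. It is not the line $Z=0$. In its function field one of $dx,dy$ is nonzero, say $dx$. Write $y'=dy/dx$, so that $B_x+y'B_y=0$. The form $B$ is squarefree over $\overline{\F}_p$, so $B_x$ and $B_y$ do not both vanish on $\Gamma$. Hence $B_y\neq0$ on $\Gamma$, and \eqref{star} gives
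\begin{equation}\label{frob}
y^p-y=y'\,(x^p-x).
\end{equation}
Differentiating gives $y''(x^p-x)=0$, so $y''=0$.

Choose a smooth affine point of $\Gamma$ at which $t=x-x_0$ is a local parameter. Since $y''=0$, the expansion of $y$ there is $y_0+y_1t+O(t^p)$. So the tangent line meets $\Gamma$ with multiplicity at least $p>b$. By B\'ezout's theorem, $\Gamma$ is a line $y=\lambda x+\mu$. Now \eqref{frob} reads $(\lambda^p-\lambda)x^p+\mu^p-\mu=0$, so $\lambda,\mu\in\F_p$. This contradicts the assumption that $B$ has no linear factor over $\F_p$.
\end{proof}

\section{Words of small weight}\label{s:code}

\begin{proof}[Proof of Theorem \ref{code}]
If $c=0$, take $b=0$. Otherwise let $U$ be the support of $c$.

\emph{Step 1: $U$ is $(p-1)$-dependent.} Let $F$ be a form of degree $p-1$. Its value at a point does not depend on the coordinate vector. If a line $\ell$ corresponds to the two-dimensional subspace $W$ of $\F_p^3$, then
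\[
(p-1)\sum_{x\in\ell}F(x)=\sum_{u\in W}F(u)=0 ,
\]
because a polynomial of degree less than $2(p-1)$ sums to zero over $\F_p^2$. Since $c$ is a linear combination of lines, $\sum_{x\in U}c(x)F(x)=0$.

\emph{Step 2: $U$ lies on a curve of low degree.} Put $b=\beta(U)$, $D=p+2$ and $s=\min\{b,\lfloor D/2\rfloor\}$. Lemma \ref{cb} gives $s(D-s)\le w\le 2D^2/9$. The function $t(D-t)$ is strictly increasing on $[0,D/2]$, so $s\le D/3<\lfloor D/2\rfloor$. Thus $s=b$, and
\[
b\le (p+2)/3,\qquad b(p+2-b)\le w .
\]

\emph{Step 3: the curve is a union of lines.} Let $B\neq0$ be a form of degree $b$ vanishing on $U$. Write $B=B_1B_2$, where $B_1$ is a product of $b_1$ linear forms over $\F_p$, and $B_2$ has degree $b_2=b-b_1$ and no linear factor over $\F_p$.

Suppose that $b_2>0$, and let $U_2=\{x\in U:B_1(x)\ne0\}$. By minimality of $b$, this set is nonempty. Moreover $\beta(U_2)=b_2$: the form $B_2$ vanishes on $U_2$, and multiplying a form of smaller degree by $B_1$ would contradict minimality. By (A), $U_2$ is $(p-1-b_1)$-dependent. Since $2b_2\le p+2-b_1$ and $b_2<p$, Lemmas \ref{cb} and \ref{sv} give
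\[
b_2(p+2-b)\le|U_2|\le\frac{b_2(p+b_2-1)}2 .
\]
Hence $2(p+2-b)\le p+b-1$, that is, $3b\ge p+5$. This contradicts Step 2. So $b_2=0$, and $U$ is covered by $b$ lines.
\end{proof}

The all-one function lies in $\cC_p$, as it is the sum of the lines through a point. Applying Theorem \ref{code} in the dual plane gives the form we use below.

\begin{cor}\label{dual}
Let $K\subseteq\PG(2,p)$ and $m\in\Z$. Let $U$ be the set of lines $\ell$ with $|K\cap\ell|\not\equiv m\pmod p$. If $|U|\le\frac29(p+2)^2$, then some set of at most $(p+2)/3$ points meets every line of $U$.
\end{cor}

\begin{proof}
The function $\ell\mapsto|K\cap\ell|$ is the sum of the characteristic functions of the pencils centred at the points of $K$. Pencils are the lines of the dual plane. So $\ell\mapsto|K\cap\ell|-m \pmod p$ is a word of the code of the dual plane, and its support is $U$.
\end{proof}

\begin{remark}[Sharpness of Theorem \ref{code}]
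Every form of degree $p-1$ defines a word of $\cC_p$. Indeed, these forms are spanned by the powers $L^{p-1}$ of linear forms, and $1-L^{p-1}$ is the characteristic function of a line.

A single line attains $w=b(p+2-b)$ with $b=1$. For $2\le b\le(p+2)/3$, the form
\[
Z\prod_{i=1}^{p-b}(X-iZ)\prod_{j=1}^{b-2}(Y-jZ)
\]
has as its support a $b\times(p+2-b)$ grid, which cannot be covered by fewer than $b$ lines.

The support of $1-(Y^2-XZ)^{(p-1)/2}$ consists of a conic and its internal points. It has $(p^2+p+2)/2$ points, with at most $(p+3)/2$ on any line, so more than $p-2$ lines are needed to cover it. Thus the range of weights in Theorem \ref{code} is optimal up to a factor $9/4+o(1)$.
\end{remark}

\section{Arcs}

\begin{proof}[Proof of Theorem \ref{arcs}]
Let $K$ be a nonempty set of $n$ points with at most $r$ on every line. Write
\[
n=(r-1)(p+1)+1-\Delta,\qquad e(\ell)=r-|K\cap\ell| .
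\]
Then $\Delta\ge0$ and $0\le e(\ell)\le r<p$. We must show that $\Delta>(\frac29-\frac1r)(p+1)$.

Counting the points of $K$ on the lines through a point $P$ gives
\begin{equation}\label{pencil}
\sum_{\ell\ni P}e(\ell)=
\begin{cases}\Delta&\text{if }P\in K,\\ p+\Delta&\text{if }P\notin K.\end{cases}
\end{equation}
Counting all incidences gives
\begin{equation}\label{total}
\sum_\ell e(\ell)=r(p^2+p+1)-n(p+1)=(p+1)(p+\Delta)-rp .
\end{equation}

Let $U$ be the set of lines with $e(\ell)>0$. These are exactly the lines with $|K\cap\ell|\not\equiv r\pmod p$. Suppose that $|U|\le\frac29(p+2)^2$. By Corollary \ref{dual}, some $b\le(p+2)/3$ points meet every line of $U$. Then \eqref{pencil} gives $\sum_\ell e(\ell)\le b(p+\Delta)$. With \eqref{total} this yields
\[
rp\ge(p+1-b)(p+\Delta)\ge\frac{2p+1}3\,p ,
\]
contrary to $r\le2p/3$.

So $|U|>\frac29(p+2)^2$. The number $t$ of lines containing exactly $r$ points of $K$ therefore satisfies
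\begin{equation}\label{full}
t<p^2+p+1-\tfrac29(p+2)^2<\tfrac79(p+1)^2 .
\end{equation}

Put $\delta=\Delta/(p+1)$. We may assume that $\delta<1$. By \eqref{pencil}, each point of $K$ lies on at most $\Delta$ lines of $U$, and hence on at least $(1-\delta)(p+1)$ lines containing exactly $r$ points of $K$. Thus
\[
rt\ge n(1-\delta)(p+1)\ge(r-1-\delta)(1-\delta)(p+1)^2\ge(r-1-r\delta)(p+1)^2 .
\]
By \eqref{full}, $r-1-r\delta<7r/9$. This says that $\delta>\frac29-\frac1r$.
\end{proof}

In coding terms, Barlotti's bound says that a linear $[n,k,d]_q$ code with $k\ge3$ and Singleton defect $s=n-k+1-d$ has $n\le(s+1)(q+1)+k-2$. Theorem \ref{arcs} improves this bound in every dimension $k\geq3$.

\begin{cor}
A linear $[n,k,d]_p$ code with $k\ge3$ and Singleton defect $s$, where $3\le s\le 2p/3-2$, satisfies
\[
n<\Big(s+1-\frac29+\frac1{s+2}\Big)(p+1)+k-2 .
\]
\end{cor}

\begin{proof}
Shorten to a code of dimension $3$, length $n'=n-k+3$ and distance at least $d$. Every two-dimensional subspace of $\F_p^3$ contains at most $r=n'-d=s+2$ columns of a generator matrix. If the columns represent distinct points, apply Theorem \ref{arcs}. Otherwise some one-dimensional subspace contains at least two columns. Counting over the $p+1$ two-dimensional subspaces containing it gives $n'\le(r-2)(p+1)+2$, which is stronger than required.
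\end{proof}

\section{The Erd\H os--R\'enyi graph}

The vertices of $ER_p$ are the points of $\PG(2,p)$. Distinct points $x,y$ are adjacent if $x\in y^\perp$, where $\perp$ is the polarity of a conic. There are $p+1$ absolute points, that is, points with $x\in x^\perp$.

\begin{proof}[Proof of Theorem \ref{er}]
Let $K$ be a set of $n$ points and $M$ a set of $n$ lines. Assume that the incidences between them form a matching of size $a\le p+1$. This covers both cases of the theorem. For $\bar\alpha_p$ we have $a=0$. For an independent set $K$ of $ER_p$, take $M=\{x^\perp:x\in K\}$.

Let $p$ be large. If $n<p^{3/2}-2p$ there is nothing to prove. The hypothesis survives deleting points and lines, so it suffices to treat $n=p^{3/2}-\gamma p$ with $0\le\gamma\le2$ and to show that $\gamma\ge\frac{88}{81}-O(p^{-1/2})$.

Put $k(\ell)=|K\cap\ell|$ and $N=p^2+p+1-n$. The standard counts give
\[
\sum_{\ell\notin M}k(\ell)=n(p+1)-a,\qquad \sum_{\ell\notin M}k(\ell)^2=n^2+np-a .
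\]
The mean of $k$ over these $N$ lines is $\rho=\sqrt p+O(1)$. Using $(p+1)^2=N+n+p$, we obtain
\begin{equation}\label{var}
\begin{aligned}
V:=\sum_{\ell\notin M}(k(\ell)-\rho)^2&=np-\frac{n^2(n+p)}N+O(p^{3/2})\\
&=(2\gamma-2)p^2+O(p^{3/2}).
\end{aligned}
\end{equation}
It therefore suffices to show that $V\ge\frac{14}{81}p^2-O(p^{3/2})$. We may assume that $V\le\frac{14}{81}p^2$.

Let $k^*(P)$ be the number of lines of $M$ through $P$. By the dual counts, $k^*$ has the same mean $\rho$ and the same sum of squared deviations $V$ over the points outside $K$. On $K$ we have $k^*\le1\le\rho$. By the Cauchy--Schwarz inequality, any $b\le(p+2)/3$ points meet at most
\[
b\rho+\sqrt{bV}\le\Big(\tfrac13+\sqrt{\tfrac{14}{243}}+o(1)\Big)p^{3/2}<n
\]
lines of $M$.

Let $m$ be an integer nearest to $\rho$, and put $\theta=|\rho-m|\le\frac12$. Since $2\le m<p$, every line of $M$ has $k(\ell)\not\equiv m\pmod p$. By the previous paragraph and Corollary \ref{dual}, more than $\frac29(p+2)^2$ lines have $k(\ell)\ne m$. At most $n$ of them are in $M$. Each of the others contributes at least $(1-\theta)^2$ to $V$, and every line outside $M$ contributes at least $\theta^2$. Therefore
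\[
V\ge\Big(\tfrac29(1-\theta)^2+\tfrac79\theta^2\Big)p^2-O(p^{3/2})\ge\tfrac{14}{81}p^2-O(p^{3/2}),
\]
as required.
\end{proof}

\section{The symplectic polarity}

We use the affine part of an ovoid of $W(3,2)$ as a set of digits, build a configuration of integer points, and reduce it modulo $p$. The use of digits follows Ruzsa's construction of sets without square differences \cite{Ruz}. Integer configurations are transferred to prime fields in a similar spirit in \cite{MW,HPVZ}.

\begin{proof}[Proof of Theorem \ref{ovoid}]
For $g=(u,z)$ and $g'=(u',z')$ in $\Z^2\times\Z$, put
\[
\omega(g,g')=z'-z-\det(u,u').
\]
This is the value of the nondegenerate alternating form $X_0Y_3-X_3Y_0-X_1Y_2+X_2Y_1$ on the vectors $(1,u,z)$ and $(1,u',z')$.

Let $\mathcal D$ consist of the eight pairs $(a,t)$ with $a\in\{0,1\}^2$, where $t\in\{0,2\}$ if $a=0$, and $t\in\{-1,1\}$ otherwise. For $d=(a,t)$ and $d'=(a',t')$ in $\mathcal D$ we have $|\omega(d,d')|\le3$, and:
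\begin{itemize}
\item If $a\ne a'$, then $\omega(d,d')$ is odd. Indeed, if one of $a,a'$ is zero, then $t'-t$ is odd and $\det(a,a')=0$. Otherwise $t'-t$ is even and $\det(a,a')=\pm1$.
\item If $a=a'$ and $t\ne t'$, then $\omega(d,d')=\pm2$.
\end{itemize}
Define
\[
d*g=\big(a+2u,\ t+4z+2\det(a,u)\big).
\]
Expanding the determinant gives
\begin{equation}\label{digit}
\omega(d*g,\,d'*g')=\omega(d,d')+2\det(a'-a,\,u+u')+4\,\omega(g,g').
\end{equation}

Let $A_0=\{0\}$ and $A_{k+1}=\{d*g:d\in\mathcal D,\ g\in A_k\}$. Every $(u,z)\in A_k$ has $u\in[0,2^k-1]^2$. We claim that $|A_k|=8^k$ and that
\[
0<|\omega(g,g')|\le4^{k+1}-2^{k+2}\qquad\text{for distinct } g,g'\in A_k .
\]
This is trivial for $k=0$. Assume it for $k$, and take distinct pairs $(d,g)$ and $(d',g')$ in $\mathcal D\times A_k$. The right side of \eqref{digit} is odd if $a\ne a'$. It is $2$ modulo $4$ if $a=a'$ and $t\ne t'$. It equals $4\omega(g,g')\ne0$ if $d=d'$. So it is never zero, and in particular $d*g\ne d'*g'$. Its absolute value is at most
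\[
3+8(2^k-1)+4(4^{k+1}-2^{k+2})\le4^{k+2}-2^{k+3}.
\]
This proves the claim.

For $p=3$ a single point suffices. For $p\ge5$, choose $k\ge0$ with $4^{k+1}\le p<4^{k+2}$. Then $\omega(g,g')\not\equiv0\pmod p$ for distinct $g,g'\in A_k$. So the vectors $(1,u,z)$ with $(u,z)\in A_k$ reduce to distinct, mutually non-conjugate points of $\PG(3,p)$. There are $8^k>(p/16)^{3/2}=p^{3/2}/64$ of them.
\end{proof}

\end{document}
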